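\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rmD}{\mathrm D}
\newcommand{\ub}{\bar u}
\newcommand{\jb}{\bar\jmath}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
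\newcommand{\cV}{\mathcal V}
\newcommand{\sC}{\mathsf C}
\newcommand{\sE}{\mathsf E}
\newcommand{\sM}{\mathsf M}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\lCE}{\overline{\mathsf{CE}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\DtN}{DtN}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\skp}{\langle}{\rangle}

\title{A short proof of the entropic gradient structure\\
of the Dirichlet-to-Neumann evolution\\[1ex]
\large via completion of a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heinze, Peletier and Schlichting recently proved two results on diffusion with a
fast interior and a boundary reservoir, for densities bounded away from zero and
infinity. The energy-dissipation functionals have a lower limit given by a cell
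problem, and this cell problem has an $R$-$R^*$ splitting driven by the boundary
entropy. We give a short, self-contained proof of both results under the same
hypotheses. It rests on one completed square. Four choices of the free vector
in that square give the lower limit, the splitting, and the formulas for $R^*$
and $R$. Compactness needs only one weakly convergent subsequence in a Hilbert
space. As a by-product, the limit functional is non-negative and vanishes
exactly along the Dirichlet-to-Neumann evolution.

\smallskip\noindent
\textbf{Keywords:} Dirichlet-to-Neumann operator $\cdot$ gradient flow $\cdot$
cell problem $\cdot$ energy-dissipation principle
\end{abstract}

\section{Introduction}

This note gives a short proof of the main results of Heinze, Peletier and
Schlichting~\cite{HPS}, which equip the Dirichlet-to-Neumann ($\DtN$) evolution
with an entropic gradient structure. Two strands of earlier work are relevant.

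\medskip
The first strand concerns cell problems. Arnrich, Mielke, Peletier, Savar\'e and
Veneroni~\cite{AMPSV} obtained the one-dimensional cell problem in a limit from
diffusion to reaction. They bounded it below by the rate of entropy decrease and
found the case of equality. Its $R$-$R^*$ form was computed explicitly
in~\cite{LMPR}. Frenzel and Mielke~\cite[Section~6]{FM} treat general mobilities
and entropies on an interval, both through saddle points and directly from the
cell function. The multidimensional problem is due to~\cite{HPS}, which contains
the only earlier proof known to us of the results below. There the limit is
taken in spaces of measures, and the splitting is deduced from variational
formulas for the two potentials.

\medskip
The second strand is the use of a non-negative defect that vanishes on
solutions. Mielke, Peletier and Renger~\cite{MPR} construct gradient structures
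from such \emph{L-functions}, and Mielke~\cite{Mielke} characterizes
non-equilibrium steady states as null-saddles and as null-minimizers. For linear
elliptic problems the corresponding defect is the squared distance between an
equilibrated flux and a gradient. It underlies the method of Prager and
Synge~\cite{PS} and the functional of Kohn and Vogelius~\cite{KV}. Its pointwise
form is
\begin{equation}\label{eq:square}
  G\cdot a-\frac{\abs G^2}{2u}=\frac u2\abs a^2-\frac{\abs{G-ua}^2}{2u},
  \qquad u>0,\quad G,a\in\R^k .
\end{equation}
Our contribution is to reduce the results of~\cite{HPS} to this classical
identity. In particular, the choice $a=-\nabla\log u$ cancels the Fisher
information in the cell problem, and the splitting can then be read off from the
definition of the convex conjugate.

\medskip
\emph{The standing assumption.}
As in~\cite{HPS}, all densities take values in a fixed interval $[c,C]$ with
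$0<c\le C<\infty$. We use these bounds from the outset, so that every flux of
finite cost is an $L^2$ field.

\subsection{The Dirichlet-to-Neumann evolution and its cell formula}

Let $\Omega\subset\R^d$ be a bounded, connected, smooth domain with boundary
$\Gamma$. Let $\pi$ and $\omega$ be measures on $\Omega$ and $\Gamma$ whose
densities, denoted by the same letters, satisfy $\log\pi\in C^1(\overline\Omega)$
and $\log\omega\in C(\Gamma)$. Put
\[
  \cA=\{u\in H^1(\Omega):c\le u\le C\},\qquad
  \cA_\Gamma=\{\ub\in H^{1/2}(\Gamma):c\le\ub\le C\},
\]
and $\dot H^{-1/2}(\Gamma)=\{\jb\in H^{1/2}(\Gamma)^*:\skp{\jb,1}=0\}$. A
\emph{weight} is a positive function $w$ with $w,1/w\in L^\infty(\Omega)$. It
defines the trace seminorm and its dual norm
\begin{align}
  \norm\eta^2_{\dot H^{1/2}(\Gamma,w\pi)}
   &=\inf\Bigl\{\int_\Omega\abs{\nabla\xi}^2w\dd\pi:
       \xi\in H^1(\Omega),\ \tr\xi=\eta\Bigr\},\label{eq:plus}\\
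  \tfrac12\norm\jb^2_{\dot H^{-1/2}(\Gamma,w\pi)}
   &=\sup\Bigl\{\skp{\jb,\eta}-\tfrac12\norm\eta^2_{\dot H^{1/2}(\Gamma,w\pi)}:
       \eta\in H^{1/2}(\Gamma)\Bigr\}.\label{eq:minus}
\end{align}

Apart from basic functional analysis, the proofs of the two results use only the
following textbook facts; see~\cite{GT,LM}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:trace} The trace maps $H^1(\Omega)$ boundedly onto
$H^{1/2}(\Gamma)$, with kernel $H^1_0(\Omega)$. The space
$C^\infty(\overline\Omega)$ is dense in $H^1(\Omega)$.
\item\label{F:chain} If $u\in H^1(\Omega)$ takes values in a compact interval on
which $f$ is $C^1$, then $f(u)\in H^1(\Omega)$, $\nabla f(u)=f'(u)\nabla u$ and
$\tr f(u)=f(\tr u)$.
\item\label{F:ell} For every weight $w$, the equation $\dv(w\pi\nabla\xi)=0$ has
a weak solution $\xi\in H^1(\Omega)$ with any given Dirichlet datum in
$H^{1/2}(\Gamma)$, and one with any given Neumann datum in
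$\dot H^{-1/2}(\Gamma)$. The Dirichlet solution attains the infimum
in~\eqref{eq:plus} and inherits constant upper and lower bounds from its datum.
\end{enumerate}

Write $\cU(\ub)$ for the Dirichlet solution with $w=1$ and datum $\ub$, and
define $\DtN\ub$ by
$\skp{\DtN\ub,\tr\xi}=\int_\Omega\nabla\cU(\ub)\cdot\nabla\xi\dd\pi$. The $\DtN$
evolution for $\gamma=\ub\omega$ is $\partial_t\gamma=-\DtN\ub$. With the
relative entropy $\cH(f\nu|\nu)=\int(f\log f-f+1)\dd\nu$, its driving energy is
\[
  \sE(\gamma)=\cH(\gamma|\omega),\qquad \rmD\sE(\gamma)=\log\ub .
\]
The interior dissipation potential and the Fisher information are
\[
  \cR_\Omega(\rho,J)=\frac12\int_\Omega
     \Bigl|\frac{\mathrm dJ}{\mathrm d\rho}\Bigr|^2\dd\rho,
  \qquad \cI(u)=2\int_\Omega\abs{\nabla\sqrt u}^2\dd\pi ,
\]
where $\cR_\Omega(\rho,J)=+\infty$ unless $J\ll\rho$. A finite measure
$J\in\cM(\Omega;\R^d)$ is an \emph{interior flux for}
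$\jb\in C^\infty(\Gamma)^*$ if
\[
  \int_\Omega\nabla\varphi\cdot\mathrm dJ=\skp{\jb,\tr\varphi}
  \qquad\text{for all }\varphi\in C^\infty(\overline\Omega).
\]
This is the weak form of $\dv J=0$ and $J\cdot n=\jb$. The \emph{cell formula}
is
\begin{equation}\label{eq:cell}
  \sM(\gamma,\jb)=\inf\bigl\{\cR_\Omega(u\pi,J)+\cI(u):
    u\in\cA,\ (\tr u)\omega=\gamma,\ J\text{ an interior flux for }\jb\bigr\},
\end{equation}
with $\inf\emptyset=+\infty$. For a curve with $\dot\gamma=\jb$, in the sense of
Definition~\ref{def:lCE}, we set
\begin{equation}\label{eq:L0}
  \cD^0_T(\gamma,\jb)=\int_0^T\sM(\gamma_t,\jb_t)\dd t,\qquad
  \cL_T^{\DtN}(\gamma)=\sE(\gamma_T)-\sE(\gamma_0)+\cD^0_T(\gamma,\jb).
\end{equation}

\subsection{Main results}

We prove the following two statements, which are Results~1 and~2 of~\cite{HPS}.
The first concerns the gradient systems $(\CE_T,\cE^\eps,\cR^\eps)$ of
Section~\ref{sec:eps} and their energy-dissipation functionals $\cL^\eps_T$.

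\begin{result}[EDP lower limit]\label{res:limit}
Consider a family in $\CE_T$ with interior and boundary densities in $[c,C]$ and
with uniformly bounded dissipation. As $\eps\to0$, a subsequence converges to a
solution $(\gamma,\jb)$ of the limit continuity equation. If the initial data
are well prepared, then along this subsequence
\[
  \liminf_{\eps\to0}\cL^\eps_T(\mu^\eps,\gamma^\eps;J^\eps,j^\eps)
  \ge\cL_T^{\DtN}(\gamma).
\]
\end{result}

The precise statements are Theorems~\ref{thm:comp} and~\ref{thm:liminf}.

\begin{result}[Duality splitting]\label{res:split}
Let $\ub\in\cA_\Gamma$, $\gamma=\ub\omega$ and
$\sS(\gamma)=2\norm{\sqrt{\ub}}^2_{\dot H^{1/2}(\Gamma,\pi)}$. Then
\begin{align}
  \sR(\gamma,\jb)&=\inf_{u\in\cA,\ \tr u=\ub}
    \Bigl\{\tfrac12\norm\jb^2_{\dot H^{-1/2}(\Gamma,u\pi)}+\cI(u)-\sS(\gamma)\Bigr\},
    \label{eq:R}\\
  \sR^*(\gamma,\eta)&=\sup_{u\in\cA,\ \tr u=\ub}
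    \Bigl\{\tfrac12\norm\eta^2_{\dot H^{1/2}(\Gamma,u\pi)}-\cI(u)+\sS(\gamma)\Bigr\}
    \label{eq:Rstar}
\end{align}
are mutually conjugate dissipation potentials, and
\begin{equation}\label{eq:split}
  \sM(\gamma,\jb)=\sR(\gamma,\jb)+\sR^*\bigl(\gamma,-\rmD\sE(\gamma)\bigr).
\end{equation}
\end{result}

This is proved as Theorem~\ref{thm:split}. Section~\ref{sec:disc} compares the
argument with the original one and proves the chain rule left open
in~\cite{HPS}. The proofs of the two results do not depend on that section.

\section{The approximating gradient systems}\label{sec:eps}

We recall the model of~\cite{HPS}. Its states are pairs $\mu=\eps u\pi$ on
$\Omega$ and $\gamma=\ub\omega$ on $\Gamma$. Let $\beta=\sqrt{\omega\tr\pi}$,
viewed both as a density and as a measure on $\Gamma$. The equations are
\[
  \eps\pi\,\partial_tu=\dv(\pi\nabla u)\ \text{ in }\Omega,\qquad
  \omega\,\partial_t\ub=-\pi\,\partial_nu=\eps^{-1/2}\beta\,(\tr u-\ub)
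  \ \text{ on }\Gamma .
\]
We shall need only their variational description. Throughout, absolute
continuity of a curve of measures refers to the bounded Lipschitz distance,
which metrizes narrow convergence.

\begin{definition}[Joint continuity equation]
Let $\mu$ and $\gamma$ be absolutely continuous curves of non-negative measures
on $\Omega$ and $\Gamma$. Let $J_t\in\cM(\Omega;\R^d)$ and $j_t\in\cM(\Gamma)$
be measurable in $t\in[0,T]$, with integrable total variations. We write
$(\mu,\gamma,J,j)\in\CE_T$ if, for all $t\in[0,T]$,
$\varphi\in C^1([0,T]\times\overline\Omega)$ and $\phi\in C^1([0,T]\times\Gamma)$,
\begin{multline}\label{eq:CE}
  \Bigl[\int_\Omega\varphi_s\dd\mu_s+\int_\Gamma\phi_s\dd\gamma_s\Bigr]_{s=0}^{s=t}
  =\int_0^t\Bigl(\int_\Omega\partial_s\varphi\dd\mu_s
     +\int_\Gamma\partial_s\phi\dd\gamma_s\\
     +\int_\Omega\nabla\varphi\cdot\mathrm dJ_s
     +\int_\Gamma(\phi-\tr\varphi)\dd j_s\Bigr)\dd s .
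\end{multline}
\end{definition}

Requiring this only for $t=T$, as in~\cite{HPS}, is equivalent: cut off the test
functions in time and use the continuity of the curves.

\begin{definition}[Energy-dissipation functional]
Let $\sC\ge0$ be the convex conjugate of $\zeta\mapsto4(\cosh(\zeta/2)-1)$, and
put $\nu=\sqrt{\ub\tr u}\,\beta$. The energy, the dissipation potential and the
slope are
\begin{align*}
  \cE^\eps&=\cH(\mu|\eps\pi)+\cH(\gamma|\omega),\\
  \cR^\eps&=\cR_\Omega(u\pi,J)+\frac1{\sqrt\eps}\int_\Gamma
     \sC\Bigl(\sqrt\eps\,\frac{\mathrm dj}{\mathrm d\nu}\Bigr)\dd\nu,\\
  \cS^\eps&=\cI(u)+\frac2{\sqrt\eps}\int_\Gamma
     \bigl(\sqrt{\tr u}-\sqrt{\ub}\bigr)^2\dd\beta ,
\end{align*}
with $\cR^\eps=+\infty$ unless $j\ll\nu$. On $\CE_T$ we set
\[
  \cD^\eps_T=\int_0^T(\cR^\eps+\cS^\eps)\dd t,\qquad
  \cL^\eps_T=\cE^\eps(\mu_T,\gamma_T)-\cE^\eps(\mu_0,\gamma_0)+\cD^\eps_T .
\]
\end{definition}

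\section{Compactness and the lower limit}\label{sec:limit}

\subsection{The normal trace of square-integrable fields}

Consider the Hilbert space of divergence-free fields
\[
  \cV=\Bigl\{F\in L^2(\Omega;\R^d):\int_\Omega F\cdot\nabla\zeta\dd\pi=0
     \text{ for all }\zeta\in H^1_0(\Omega)\Bigr\}.
\]
By~\ref{F:trace}, a bounded linear map $N:\cV\to\dot H^{-1/2}(\Gamma)$ is
defined by
\begin{equation}\label{eq:N}
  \skp{NF,\tr\xi}=\int_\Omega F\cdot\nabla\xi\dd\pi,\qquad\xi\in H^1(\Omega).
\end{equation}
For $u\in\cA$ and $F\in L^2(\Omega;\R^d)$ put
\[
  Q(u,F)=\int_\Omega\frac{\abs F^2}{2u}\dd\pi,\qquad
  \Phi(u,F)=Q(u,F)+\cI(u)=\int_\Omega\frac{\abs F^2+\abs{\nabla u}^2}{2u}\dd\pi .
\]
Since $c\le u\le C$, the cost $\cR_\Omega(u\pi,J)$ is finite exactly when
$J=F\pi$ with $F\in L^2$, and then it equals $Q(u,F)$. Such a $J$ is an interior
flux for $\jb$ exactly when $F\in\cV$ and $NF=\jb$. Hence~\eqref{eq:cell} reads
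\begin{equation}\label{eq:cell2}
  \sM(\gamma,\jb)=\inf\bigl\{\Phi(u,F):(u,F)\in\cA\times\cV,\
     (\tr u)\omega=\gamma,\ NF=\jb\bigr\}.
\end{equation}

\subsection{The limit continuity equation and lower semicontinuity}

\begin{definition}[Limit continuity equation]\label{def:lCE}
Let $\gamma$ be an absolutely continuous curve of non-negative measures
$\gamma_t\ll\omega$. Suppose that $\jb_t\in C^\infty(\Gamma)^*$ has an interior
flux $J_t$ for a.e.\ $t$, measurable in $t$ and with integrable total variation.
We write $(\gamma,\jb)\in\lCE_T$ if, for all $\phi\in C^\infty([0,T]\times\Gamma)$,
\begin{equation}\label{eq:lCE}
  \Bigl[\int_\Gamma\phi_t\dd\gamma_t\Bigr]_{t=0}^{t=T}
  =\int_0^T\Bigl(\int_\Gamma\partial_t\phi\dd\gamma_t+\skp{\jb_t,\phi_t}\Bigr)\dd t .
\end{equation}
\end{definition}

Our first use of~\eqref{eq:square} is the familiar argument by affine minorants;
compare~\cite[Section~3]{AMPSV}. For bounded densities a single minorant
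suffices.

\begin{lemma}[Weak lower semicontinuity]\label{lem:lsc}
Let $m$ be a finite measure. Suppose that $u_n\wto u$ in $L^2(m)$, that
$G_n\wto G$ in $L^2(m;\R^k)$, and that $c\le u_n\le C$. Then $c\le u\le C$ and
\[
  \liminf_{n\to\infty}\int\frac{\abs{G_n}^2}{2u_n}\dd m\ge\int\frac{\abs G^2}{2u}\dd m .
\]
\end{lemma}

\begin{proof}
The bounds pass to the weak limit, and they imply that $u_n\to u$ weakly-$*$ in
$L^\infty(m)$. With $a=G/u\in L^2(m;\R^k)$, identity~\eqref{eq:square} gives
\[
  \int\frac{\abs{G_n}^2}{2u_n}\dd m
  \ge\int\Bigl(G_n\cdot a-\frac{u_n}2\abs a^2\Bigr)\dd m
  \longrightarrow\int\frac{\abs G^2}{2u}\dd m .\qedhere
\]
\end{proof}

We embed the pairs $(\gamma,\jb)$ in the metrizable space $\R^{\mathbb N}$ by
testing both entries against a fixed dense sequence in $C^\infty(\Gamma)$.

\begin{corollary}\label{cor:lsc}
In this topology $\sM$ is lower semicontinuous. In particular, the integrand
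in~\eqref{eq:L0} is measurable for every $(\gamma,\jb)\in\lCE_T$.
\end{corollary}

\begin{proof}
The set $\{\Phi\le\lambda\}\subset\cA\times\cV$ is bounded in $H^1\times L^2$,
hence weakly sequentially compact by Lemma~\ref{lem:lsc} with $G=(F,\nabla u)$.
Its image $K_\lambda$ under $(u,F)\mapsto((\tr u)\omega,NF)$ is therefore
compact, and $\{\sM\le\lambda\}=\bigcap_{\lambda'>\lambda}K_{\lambda'}$ is
closed. Finally, each coordinate of $t\mapsto(\gamma_t,\jb_t)$ is measurable.
\end{proof}

\subsection{Compactness}

Consider $(\mu^\eps,\gamma^\eps,J^\eps,j^\eps)\in\CE_T$, with
$\mu^\eps_t=\eps u^\eps_t\pi$ and $\gamma^\eps_t=\ub^\eps_t\omega$, such that
\begin{equation}\label{eq:hyp}
  \cD^\eps_T(\mu^\eps,\gamma^\eps;J^\eps,j^\eps)\le C_0
  \qquad\text{and}\qquad c\le u^\eps_t,\ \ub^\eps_t\le C\quad\text{for a.e.\ }t .
\end{equation}
By narrow continuity the bounds on the densities hold for every $t$. As above,
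$J^\eps_t=F^\eps_t\pi$ for a.e.\ $t$. All terms of $\cD^\eps_T$ are
non-negative, and $(x-y)^2\le4C(\sqrt x-\sqrt y)^2$ for $x,y\in[c,C]$. Therefore
\begin{equation}\label{eq:apriori}
\begin{gathered}
  \int_0^T\!\!\int_\Omega\bigl(\abs{F^\eps}^2+\abs{\nabla u^\eps}^2\bigr)\dd\pi\dd t
    \le2CC_0,\\
  \int_0^T\!\!\int_\Gamma\abs{\tr u^\eps-\ub^\eps}^2\dd\beta\dd t\le2CC_0\sqrt\eps .
\end{gathered}
\end{equation}

\begin{theorem}[Result~\ref{res:limit}: compactness]\label{thm:comp}
Assume~\eqref{eq:hyp}. Every sequence $\eps\to0$ has a subsequence along which
\begin{enumerate}[label=(\roman*)]
\item $\sup_t\mu^\eps_t(\Omega)\le\eps C\pi(\Omega)\to0$;
\item $u^\eps\wto u$ in $L^2(0,T;H^1(\Omega))$;
\item $\ub^\eps_t\wto\ub_t$ in $L^2(\Gamma)$ for every $t\in[0,T]$, and
$\ub^\eps\wto\ub$ in $L^2((0,T)\times\Gamma)$;
\item $F^\eps\wto F$ in $L^2((0,T)\times\Omega;\R^d)$.
\end{enumerate}
For a.e.\ $t$ we have $(u_t,F_t)\in\cA\times\cV$ and $\tr u_t=\ub_t\in\cA_\Gamma$.
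With $\gamma_t=\ub_t\omega$ and $\jb_t=NF_t$ we have $(\gamma,\jb)\in\lCE_T$.
\end{theorem}

Weak $L^2$ convergence implies weak $L^1$ convergence and narrow convergence of
the associated measures. So, with $J_t=F_t\pi$, the theorem contains all the
convergences asserted in~\cite{HPS}.

\begin{proof}
Claim (i) follows from $u^\eps\le C$. By~\eqref{eq:apriori}, the triple
$(u^\eps,F^\eps,\ub^\eps_0)$ is bounded in the Hilbert space
$L^2(0,T;H^1(\Omega))\times L^2((0,T)\times\Omega;\R^d)\times L^2(\Gamma)$. Choose
a weakly convergent subsequence. This gives (ii), (iv) and $u_t\in\cA$ for
a.e.\ $t$.

Take $\phi=\tr\varphi$ in~\eqref{eq:CE}. The flux $j^\eps$ drops out, and (i)
leaves
\begin{equation}\label{eq:balance}
  \Bigl[\int_\Gamma\varphi_s\dd\gamma^\eps_s\Bigr]_{s=0}^{s=t}
  =\int_0^t\Bigl(\int_\Gamma\partial_s\varphi\dd\gamma^\eps_s
    +\int_\Omega F^\eps_s\cdot\nabla\varphi\dd\pi\Bigr)\dd s+O(\eps).
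\end{equation}
For time-independent $\varphi$ this shows that
$\int_\Gamma\varphi\dd\gamma^\eps_t$ converges for every $t$. Since
$c\le\ub^\eps_t\le C$, the functions $\ub^\eps_t$ thus have a weak limit $\ub_t$
in $L^2(\Gamma)$, with the same bounds. Dominated convergence in $t$ completes
(iii). The second estimate in~\eqref{eq:apriori}, together with (ii), gives
$\tr u=\ub$.

We may now let $\eps\to0$ in~\eqref{eq:balance}. For time-independent test
functions we obtain, by density,
\begin{equation}\label{eq:increment}
  \int_\Gamma\tr\varphi\dd(\gamma_t-\gamma_r)
  =\int_r^t\!\!\int_\Omega F_s\cdot\nabla\varphi\dd\pi\dd s,
  \qquad\varphi\in H^1(\Omega),\quad 0\le r\le t\le T .
\end{equation}
A $1$-Lipschitz function on $\Gamma$ has a $1$-Lipschitz extension to $\Omega$,
so $\gamma$ is absolutely continuous. Letting $\varphi$ in~\eqref{eq:increment}
run through a countable dense subset of $H^1_0(\Omega)$ shows that $F_t\in\cV$
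for a.e.\ $t$. By~\eqref{eq:N}, the limit of~\eqref{eq:balance} at $t=T$ is
then~\eqref{eq:lCE}.
\end{proof}

\subsection{The lower limit inequality}

\begin{theorem}[Result~\ref{res:limit}: lower limit]\label{thm:liminf}
Assume~\eqref{eq:hyp}. Suppose that $\ub^\eps\wto\ub$ in
$L^1((0,T)\times\Gamma)$ along a sequence $\eps\to0$, and that
$(\gamma,\jb)\in\lCE_T$ with $\gamma_t=\ub_t\omega$. Then, along this sequence,
\[
  \liminf_{\eps\to0}\cD^\eps_T\ge\cD^0_T(\gamma,\jb)
  \qquad\text{and}\qquad
  \liminf_{\eps\to0}\cE^\eps(\mu^\eps_t,\gamma^\eps_t)\ge\sE(\gamma_t)
  \quad\text{for all }t\in[0,T].
\]
If the data are \emph{well prepared}, that is,
$\cE^\eps(\mu^\eps_0,\gamma^\eps_0)\to\sE(\gamma_0)$, then also
$\liminf_{\eps\to0}\cL^\eps_T\ge\cL^{\DtN}_T(\gamma)$.
\end{theorem}

\begin{proof}
Pass to a subsequence that realizes the lower limit in question, and apply
Theorem~\ref{thm:comp}. The resulting limit is the given pair, because $\gamma$
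is continuous and determines $\jb$ through~\eqref{eq:lCE}. Lemma~\ref{lem:lsc}
on $(0,T)\times\Omega$, with $G^\eps=(F^\eps,\nabla u^\eps)$, and
then~\eqref{eq:cell2} give
\[
  \liminf_{\eps\to0}\cD^\eps_T
  \ge\liminf_{\eps\to0}\int_0^T\Phi(u^\eps_t,F^\eps_t)\dd t
  \ge\int_0^T\Phi(u_t,F_t)\dd t\ge\cD^0_T(\gamma,\jb).
\]
By convexity of the entropy,
\[
  \cE^\eps(\mu^\eps_t,\gamma^\eps_t)\ge\sE(\gamma^\eps_t)
  \ge\sE(\gamma_t)+\int_\Gamma(\ub^\eps_t-\ub_t)\log\ub_t\dd\omega ,
\]
and the last integral tends to zero for every $t$ by (iii). The final claim
follows by adding the two lower bounds, with $t=T$.
\end{proof}

\section{The cell problem defines a gradient system}\label{sec:split}

Fix $\ub\in\cA_\Gamma$ and $\gamma=\ub\omega$. By~\ref{F:ell} we have
$\cU(\ub)\in\cA$, so $\sqrt{\ub}$ and $\log\ub$ belong to $H^{1/2}(\Gamma)$
by~\ref{F:chain}. For $\jb\in C^\infty(\Gamma)^*$ and $\eta\in H^{1/2}(\Gamma)$
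we \emph{define}
\[
  \sR(\gamma,\jb)=\sM(\gamma,\jb)-\sS(\gamma),\qquad
  \sR^*(\gamma,\eta)=\sup_{\jb\in\dot H^{-1/2}(\Gamma)}
     \bigl\{\skp{\jb,\eta}-\sR(\gamma,\jb)\bigr\}.
\]
By~\eqref{eq:cell2}, $\sR(\gamma,\cdot)$ is infinite outside
$\dot H^{-1/2}(\Gamma)$.

\begin{theorem}[Result~\ref{res:split}: duality splitting]\label{thm:split}
The function $\sR(\gamma,\cdot)$ is non-negative and convex, vanishes at $0$,
and is the conjugate of $\sR^*(\gamma,\cdot)$. Moreover,
\[
  \sR^*(\gamma,-\log\ub)=\sM(\gamma,0)=\sS(\gamma),
\]
so that~\eqref{eq:split} holds for all $\jb\in C^\infty(\Gamma)^*$.
Formulas~\eqref{eq:R} and~\eqref{eq:Rstar} hold for all
$\jb\in\dot H^{-1/2}(\Gamma)$ and $\eta\in H^{1/2}(\Gamma)$.
\end{theorem}

\begin{proof}
Throughout, $u$ ranges over the elements of $\cA$ with trace $\ub$, and $F$
ranges over $\cV$. Inserting~\eqref{eq:cell2} in the definition of $\sR^*$ gives
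\begin{equation}\label{eq:conj}
  \sR^*(\gamma,\eta)-\sS(\gamma)
  =\sup_{u,F}\bigl\{\skp{NF,\eta}-Q(u,F)-\cI(u)\bigr\}.
\end{equation}
For any $\xi\in H^1(\Omega)$, integrating~\eqref{eq:square} with $G=F$ and
$a=\nabla\xi$ gives
\begin{equation}\label{eq:key}
  \skp{NF,\tr\xi}-Q(u,F)
  =\frac12\int_\Omega\abs{\nabla\xi}^2u\dd\pi-Q(u,F-u\nabla\xi).
\end{equation}
We make three choices of $\xi$.

\smallskip
\emph{Step 1: The splitting.} Take $\xi=-\log u$. Its trace is $-\log\ub$, and
the first term on the right of~\eqref{eq:key} is $\cI(u)$. Thus~\eqref{eq:conj}
becomes
\[
  \sR^*(\gamma,-\log\ub)-\sS(\gamma)=-\inf_{u,F}Q(u,F+\nabla u).
\]
The infimum is zero, since $Q\ge0$ and we may take $u=\cU(\ub)$ and
$F=-\nabla u\in\cV$.

\smallskip
\emph{Step 2: The formula for $\sR^*$.} Given $u$, let $\xi$ solve
$\dv(u\pi\nabla\xi)=0$ with Dirichlet datum $\eta$. Then $u\nabla\xi\in\cV$, so
the maximum of~\eqref{eq:key} over $F$ is
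$\frac12\int_\Omega\abs{\nabla\xi}^2u\dd\pi
=\frac12\norm\eta^2_{\dot H^{1/2}(\Gamma,u\pi)}$. Hence~\eqref{eq:conj}
is~\eqref{eq:Rstar}.

\smallskip
\emph{Step 3: The formula for $\sR$.} Given $u$, identity~\eqref{eq:key} shows
that
\[
  Q(u,F)\ge\skp{\jb,\tr\xi}-\frac12\int_\Omega\abs{\nabla\xi}^2u\dd\pi
  \qquad\text{whenever }NF=\jb\text{ and }\xi\in H^1(\Omega).
\]
Equality holds if $\xi$ solves $\dv(u\pi\nabla\xi)=0$ with Neumann datum $\jb$
and $F=u\nabla\xi$. So the minimum of the left side over $F$ equals the maximum
of the right side over $\xi$. By~\eqref{eq:plus} and~\eqref{eq:minus} the latter
is $\frac12\norm\jb^2_{\dot H^{-1/2}(\Gamma,u\pi)}$. Hence~\eqref{eq:cell2}
gives~\eqref{eq:R}.

\smallskip
\emph{Step 4: $\sR$ is a dissipation potential.} Since $\sqrt u$ has trace
$\sqrt{\ub}$, we have $\Phi(u,F)\ge\cI(u)\ge\sS(\gamma)$. Equality holds for
$F=0$ and $u=\cU(\sqrt{\ub})^2$, which is admissible by~\ref{F:chain}
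and~\ref{F:ell}. Thus $\sR\ge0$ and $\sM(\gamma,0)=\sS(\gamma)$.
By~\eqref{eq:square}, $\abs G^2/(2u)$ is a maximum of linear functions of
$(u,G)$, so $\Phi$ is convex. The constraints in~\eqref{eq:cell2} are linear and
$\cA$ is convex, so $\sR(\gamma,\cdot)$ is convex as well. It is lower
semicontinuous on $H^{1/2}(\Gamma)^*$ by Corollary~\ref{cor:lsc}, and therefore
equal to its biconjugate.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection*{Strand 1: Comparison with the original proof}

In~\cite{HPS} the splitting comes at the end of a chain. One minimizes over
fluxes to obtain~\eqref{eq:R}, conjugates to obtain~\eqref{eq:Rstar}, and then
evaluates~\eqref{eq:Rstar} at $-\log\ub$ by two matching bounds. One of these
needs a separate optimality lemma for $\log\cU(\ub)$. Step~1 above replaces
this chain. It uses no weighted trace norm, and its only elliptic input is that
$\cU(\ub)$ exists and lies in $\cA$. The two variational formulas become
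independent consequences of the same identity.

For the limit passage, \cite{HPS} uses the normal traces of Chen and
Frid~\cite{CF}, a dual representation of the Fisher information, and
semicontinuity theorems for the action, the Hellinger distance and the entropy
on spaces of measures. It also uses the theorems of Vitali and Dunford--Pettis
and a compactness argument from~\cite{AMPSV}. Here these are replaced
by~\eqref{eq:N}, one weakly convergent subsequence, and two tangent
inequalities. Convergence at each fixed time, which the energy bound needs,
is read off from~\eqref{eq:balance}.

We have kept three elementary steps from~\cite{HPS}: the test pair
$(\varphi,\tr\varphi)$, the discarding of non-negative terms in the lower limit,
and the no-flux value and convexity in Step~4. Steps~2 and~3 are the classical
principles of Dirichlet and Thomson.

\subsection*{Strand 2: The defect and the chain rule}

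The square in Step~1 also settles the question, left open in~\cite{HPS}, of the
sign and the zero set of $\cL^{\DtN}_T$. In this subsection $\norm\cdot_\pm$
stands for $\norm\cdot_{\dot H^{\pm1/2}(\Gamma,\pi)}$.

\begin{proposition}[The defect controls the residual]
Let $\ub\in\cA_\Gamma$, $\gamma=\ub\omega$ and $\jb\in\dot H^{-1/2}(\Gamma)$.
Then
\begin{equation}\label{eq:defect}
  \frac1{2C}\norm{\jb+\DtN\ub}_-^2
  \le\sM(\gamma,\jb)+\skp{\jb,\log\ub}
  \le\frac1{2c}\norm{\jb+\DtN\ub}_-^2 ,
\end{equation}
and $\sR^*(\gamma,\cdot)$ has Fr\'echet derivative $-\DtN\ub$ at
$-\rmD\sE(\gamma)$. Every $(\gamma,\jb)\in\lCE_T$ with
$\cD^0_T(\gamma,\jb)<\infty$ satisfies
\begin{equation}\label{eq:chainrule}
  \sE(\gamma_T)-\sE(\gamma_0)=\int_0^T\skp{\jb_t,\log\ub_t}\dd t .
\end{equation}
For such curves $\cL^{\DtN}_T(\gamma)\ge0$, with equality if and only if
$\jb_t=-\DtN\ub_t$ for a.e.\ $t$.
\end{proposition}

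\begin{proof}
By~\eqref{eq:key} with $\xi=-\log u$, the middle term of~\eqref{eq:defect} is
the infimum of $Q(u,F+\nabla u)$ over the pairs in~\eqref{eq:cell2}. Let $h$
solve $\dv(\pi\nabla h)=0$ with Neumann datum $r=\jb+\DtN\ub$, so that
$\norm{\nabla h}_{L^2(\pi)}=\norm r_-$. The choice $u=\cU(\ub)$,
$F=\nabla h-\nabla u$ gives the upper bound. Any admissible pair has
$u-\cU(\ub)\in H^1_0(\Omega)$, and hence
\[
  \int_\Omega(F+\nabla u)\cdot\nabla h\dd\pi=\skp{r,\tr h}=\norm r_-^2 .
\]
Thus $\norm{F+\nabla u}_{L^2(\pi)}\ge\norm r_-$, which gives the lower bound.
Conjugating~\eqref{eq:defect} in $\jb$ yields
\[
  \frac c2\norm\eta_+^2
  \le\sR^*(\gamma,\eta-\log\ub)-\sS(\gamma)+\skp{\DtN\ub,\eta}
  \le\frac C2\norm\eta_+^2 ,
\]
and this identifies the derivative.

For~\eqref{eq:chainrule} we use the Gelfand triple
$V=H^{1/2}(\Gamma)\subset H=L^2(\Gamma,\omega)\subset V^*$, and the continuous
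embedding of $W=L^2(0,T;V)\cap H^1(0,T;V^*)$ in $C([0,T];H)$
\cite[Chapter~1]{LM}. By~\eqref{eq:cell2}, there is a constant $K$ with
$\norm{\ub_t}_V^2+\norm{\jb_t}_{V^*}^2\le K(1+\sM(\gamma_t,\jb_t))$.
So~\eqref{eq:lCE} shows that $\ub\in W$ with $\partial_t\ub=\jb$. Reflect $\ub$
at $0$ and $T$ and mollify in time. The resulting smooth curves $\ub^\delta$ take
values in $\cA_\Gamma$, satisfy the chain rule, and converge to $\ub$ in $W$.
The functions $\log\ub^\delta$ are bounded in $L^2(0,T;V)$ and converge to
$\log\ub$ in $L^2(0,T;H)$, hence also weakly in $L^2(0,T;V)$. Since
$\partial_t\ub^\delta\to\jb$ strongly in $L^2(0,T;V^*)$, and the endpoint values
converge in $H$, we obtain~\eqref{eq:chainrule} in the limit. The last claim
follows by integrating~\eqref{eq:defect} in time.
\end{proof}

Together with Theorem~\ref{thm:liminf}, this shows that every limit of
well-prepared curves satisfying~\eqref{eq:hyp} and $\cL^\eps_T\le0$ solves the
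$\DtN$ evolution.

\subsection*{The role of the nondegeneracy assumption}

Some arguments of~\cite{HPS} are phrased with a view to removing the bounds
$c\le u\le C$ later, although the theorems there assume them. The present proof
owes much of its brevity to using these bounds fully. The upper bound gives the
$L^2$ estimates~\eqref{eq:apriori}. The lower bound makes $a=G/u$ and
$\xi=-\log u$ admissible choices. We make no claim about densities without such
bounds.

\end{document}
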